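\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pm}{\mathcal P_m}
\newcommand{\He}{\mathcal H}
\newcommand{\F}{\mathcal F_\varphi(Q)}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ds}{\mathrm d_*}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the minimax theorem for\\ mixtures of Wishart distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovering the mixing density of a Wishart mixture is a deconvolution problem on the space of positive definite matrices. A theorem of Haff, Kim, Koo and Richards states that the minimax rate over a Sobolev class of order $\varphi$ is $(\log n)^{-2\varphi}$. We give a short proof. For the lower bound we modulate an inverse Wishart density by a cosine of the log determinant. By conjugacy, the effect on the likelihood ratio is bounded uniformly by a product of gamma functions. The argument is the same in every dimension, and it also yields the exact minimax constant.
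\end{abstract}

\section{Introduction}

Wishart mixtures describe sample covariance matrices whose population covariance changes from one observation to the next. Kim and Richards \cite{KR} studied the estimation of the mixing density by the Helgason--Fourier transform, and bounded the risk under a moment condition. Haff, Kim, Koo and Richards \cite[Theorem~4.1]{HKKR} stated the upper bound without that condition, together with a matching lower bound. Most of their work goes into the lower bound. It is carried out for $2\times2$ matrices, by means of hyperbolic polar coordinates, the Mehler--Fock transform and a series of tail estimates for convolutions. We know of no other proof. For related problems on the hyperbolic plane and the half-line, see \cite{HKKM} and \cite{BS}.

In this paper we prove both bounds for matrices of any size. The main observation is that, under an inverse Wishart prior, the posterior characteristic function of the log determinant has a modulus that does not depend on the data. This replaces all of the tail estimates. Apart from Stirling's formula and standard properties of the Wishart distribution, the only result we quote is the Plancherel theorem that underlies the estimator and the Sobolev class.

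Several ingredients come from earlier work. The upper bound follows the bias--variance scheme of \cite{KR,HKKR}. The lower bound uses Le Cam's two-point method with an oscillating perturbation, as is usual in deconvolution; see \cite{CH,Fan,Zhang}, the cosine-modulated densities in \cite{Meister}, and the multiplicative setting of \cite{BS}. Polyanskiy and Wu \cite{PW} perturb a conjugate prior, and express likelihood ratios as posterior means, in normal and Poisson mixtures. Exact constants for Euclidean deconvolution with dominating bias appear in \cite{Efr,BT}.

Section~\ref{sec:wishart} describes the model, and Section~\ref{sec:fourier} supplies the Fourier analysis. The estimator and the theorem are given in Section~\ref{sec:main}. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Wishart mixtures}\label{sec:wishart}

Let $\Pm$ be the space of $m\times m$ positive definite symmetric matrices, and let $K=\mathrm O(m)$, with Haar probability measure $\dd k$. Densities on $\Pm$, and the $L^2$-norm $\|\cdot\|$, refer to the measure
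\[
\ds y=(\det y)^{-(m+1)/2}\prod_{i\le j}\dd y_{ij}.
\]
This measure is preserved by $y\mapsto y^{-1}$, and by $y\mapsto g'yg$ for nonsingular $g$. The letter $C$ stands for positive constants that depend only on fixed parameters.

For $\nu>m-1$, let $w_\nu(y)$ be the probability density proportional to $(\det y)^{\nu/2}e^{-\tr y/2}$. The Wishart distribution $W_\nu(\sigma)$ has density $w_\nu(\sigma^{-1}y)$. If $Z\sim W_\nu(I)$, then $g'Zg\sim W_\nu(g'g)$, and $Z^{-1}$ has the inverse Wishart density $v_\nu(x)=w_\nu(x^{-1})$.

Fix $N>m-1$ and put $w=w_N$. If $X$ has density $f$ and $Y\mid X\sim W_N(X)$, then $Y$ has the mixture density
\begin{equation}\label{eq:model}
(f*w)(y)=\int_{\Pm}f(x)\,w(x^{-1}y)\,\ds x.
\end{equation}
The problem is to estimate $f$ from independent copies $Y_1,\dots,Y_n$ of $Y$.

Every $y\in\Pm$ has a unique Cholesky factorization $y=u'u$, with $u$ upper triangular and $u_{jj}>0$. Bartlett's decomposition \cite[Theorem~3.2.14]{Muirhead} says that, for $Z=u'u\sim W_\nu(I)$, the $u_{jj}^2$ are independent $\chi^2_{\nu-j+1}$ variables. Hence, with $\nu_j=(\nu-j+1)/2$,
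\begin{equation}\label{eq:bartlett}
\E\prod_{j=1}^m u_{jj}^{2z_j}=\prod_{j=1}^m\frac{2^{z_j}\,\Gamma(\nu_j+z_j)}{\Gamma(\nu_j)},
\qquad \operatorname{Re}z_j>-\nu_j.
\end{equation}
We use Stirling's formula in the form
\begin{equation}\label{eq:stirling}
|\Gamma(a+ib)|\asymp|b|^{a-1/2}e^{-\pi|b|/2},\qquad |b|\ge1,
\end{equation}
which holds uniformly for real $a$ in a bounded set. If $S\sim W_\nu(\sigma)$, then $\det S$ is distributed as $\det\sigma\prod_j u_{jj}^2$. So, for $\tau\ge1$ and \emph{every} $\sigma$,
\begin{equation}\label{eq:beta}
\bigl|\E(\det S)^{i\tau}\bigr|=\beta_\nu(\tau):=\prod_{j=1}^m\frac{|\Gamma(\nu_j+i\tau)|}{\Gamma(\nu_j)}\le C\tau^Ce^{-\pi m\tau/2}.
\end{equation}

\section{Fourier analysis on $\Pm$}\label{sec:fourier}

\subsection{The power function}

For $t\in\R^m$ and $y=u'u$ as above, set
\[
p_t(y)=\prod_{j=1}^m u_{jj}^{2z_j},\qquad z_j=it_j-\tfrac14(m+1-2j).
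\]
These are the functions $p_s$, $\operatorname{Re}s=-\rho$, of \cite{HKKR}, in the coordinates $z_j=s_j+\dots+s_m$. Write $\one=(1,\dots,1)$. For any Cholesky factor $u$ and any $y\in\Pm$, the definition gives
\begin{equation}\label{eq:power}
p_t(u'yu)=p_t(u'u)\,p_t(y),\qquad p_{t+\tau\one}(y)=(\det y)^{i\tau}p_t(y).
\end{equation}
The next identity is the classical fact that the Poisson kernel has mass one. It takes the place of a moment condition.

\begin{lemma}\label{lem:poisson}
For all $t\in\R^m$ and $y\in\Pm$, we have $\int_K|p_t(k'yk)|^2\,\dd k=1$.
\end{lemma}

\begin{proof}
Put $\Pi_m(y)=|p_t(y)|^2=\prod_j u_{jj}^{2j-m-1}$, so that $\Pi_1=1$. For $m\ge2$, the lower right $(m-1)\times(m-1)$ block of $u$ is the Cholesky factor of the Schur complement $S$ of $y_{11}$ in $y$. Thus
\[
\Pi_m(y)=(\det y)^{1/2}\,y_{11}^{-m/2}\,\Pi_{m-1}(S).
\]
Conjugating $y$ by $\diag(1,l)$, $l\in\mathrm O(m-1)$, fixes $\det y$ and $y_{11}$ and changes $S$ to $l'Sl$. By induction the last factor averages to one over $l$. Invariance of $\dd k$ then gives
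\[
\int_K\Pi_m(k'yk)\,\dd k=(\det y)^{1/2}\,\E(\xi'y\xi)^{-m/2},
\]
with $\xi$ uniform on the unit sphere. In polar coordinates, the expectation is the volume of the ellipsoid $\{z:z'yz\le1\}$ divided by that of the unit ball. This ratio is $(\det y)^{-1/2}$.
\end{proof}

\subsection{The Plancherel formula and the Sobolev class}

For smooth $f$ of compact support, the Helgason--Fourier transform is
\begin{equation}\label{eq:transform}
\He f(t,k)=\int_{\Pm}f(y)\,\overline{p_t(k'yk)}\,\ds y.
\end{equation}
The Plancherel theorem (\cite[Section~4.3]{Terras}, \cite[Chapter~III, \S1]{Helgason}) states that $\He$ extends to an isometry of $L^2(\Pm)$ into $L^2(\R^m\times K,\dd\mu\,\dd k)$, where, for a constant $c_m>0$,
\[
\dd\mu(t)=c_m\prod_{i<j}(t_i-t_j)\tanh\bigl(\pi(t_i-t_j)\bigr)\,\dd t.
\]
We need only that the density of $\mu$ grows polynomially and is unchanged by $t\mapsto t+\tau\one$.

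The adjoint $\He^*$ is a contraction, and $\He^*\He f=f$. If $F$ is square integrable and vanishes for large $|t|$, then by Fubini's theorem
\[
\He^*F(y)=\int_{\R^m}\int_K F(t,k)\,p_t(k'yk)\,\dd k\,\dd\mu(t).
\]
By Minkowski's inequality and Lemma~\ref{lem:poisson}, the integral in \eqref{eq:transform} has $L^2(K)$-norm at most $\int|f|\,\ds y$ for each $t$. Approximation in $L^1$ and $L^2$ simultaneously therefore extends \eqref{eq:transform}, almost everywhere, to $f\in L^1\cap L^2$. When $f$ is $K$-invariant, $\He f(t,k)$ does not depend on $k$, and we write it as $\hat f(t)$.

The eigenvalue of the Laplacian $\Delta$ on $p_t$ is $\lambda_t=|t|^2+m(m^2-1)/48$. For $\varphi>0$, the Sobolev norm is defined by
\[
\|f\|_\varphi^2=\|\Delta^{\varphi/2}f\|^2=\int_{\R^m}\int_K\lambda_t^\varphi\,|\He f(t,k)|^2\,\dd k\,\dd\mu(t).
\]
We let $\F$ be the class of smooth probability densities $f\in L^2(\Pm)$ with $\|f\|_\varphi^2<Q$.

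\subsection{Transforms of Wishart densities and mixtures}

\begin{lemma}\label{lem:wishart}
Let $\nu>m-1$ and $a=\nu/2-(m-1)/4$. Then
\begin{equation}\label{eq:what}
\hat w_\nu(t)=\hat v_\nu(-t)=\prod_{j=1}^m\frac{2^{-it_j}\,\Gamma(a-it_j)}{\Gamma(\nu_j)}.
\end{equation}
If $f$ is a square integrable density and $Y$ has density $f*w$, then for almost every $(t,k)$,
\begin{equation}\label{eq:conv}
\E\,\overline{p_t(k'Yk)}=\He f(t,k)\,\hat w(t).
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\hat w_\nu$ is \eqref{eq:bartlett}, because $\nu_j+\bar z_j=a-it_j$ and $\sum_j\operatorname{Re}z_j=0$. Reversing the order of the coordinates, we may also write $Z\sim W_\nu(I)$ as $\tilde u\tilde u'$, with $\tilde u$ upper triangular and independent $\tilde u_{jj}^2\sim\chi^2_{\nu-m+j}$. The Cholesky factor of $Z^{-1}$ is $\tilde u^{-1}$, and $(\nu-m+j)/2-\bar z_j=a+it_j$. This gives $\hat v_\nu$.

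Given $X$, the matrix $k'Yk$ is distributed as $u'Zu$, where $u'u=k'Xk$ and $Z\sim W_N(I)$. By \eqref{eq:power}, the conditional mean of $\overline{p_t(k'Yk)}$ is $\overline{p_t(k'Xk)}\,\hat w(t)$. Now average over $X$; Lemma~\ref{lem:poisson} provides integrability for almost every $k$.
\end{proof}

\section{Main result}\label{sec:main}

For a cut-off $T=T(n)$, the estimator of \cite[(4.3)]{HKKR} is
\begin{equation}\label{eq:estimator}
f_n=\He^*F_n,\qquad
F_n(t,k)=\frac{1_{\{\lambda_t<T\}}}{n\,\hat w(t)}\sum_{\ell=1}^n\overline{p_t(k'Y_\ell k)}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $m\ge1$, $N>m-1$, $\varphi>0$ and $Q>0$. Choose $T\asymp(\log n)^2$ with $\pi\sqrt{mT}\le\log n-\sqrt{\log n}$. Then, as $n\to\infty$,
\begin{equation}\label{eq:upper}
\sup_{f\in\F}\E\|f_n-f\|^2\le(Q+o(1))\,T^{-\varphi},
\end{equation}
and, with the infimum taken over all estimators,
\begin{equation}\label{eq:lower}
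\inf_{g_n}\sup_{f\in\F}\E\|g_n-f\|^2\ge(Q+o(1))\Bigl(\frac{\pi\sqrt m}{\log n}\Bigr)^{2\varphi}.
\end{equation}
\end{theorem}

Both bounds have order $(\log n)^{-2\varphi}$, which is Theorem~4.1 of \cite{HKKR}. For the largest permitted $T$ the constants agree as well. Thus $f_n$ is asymptotically exactly minimax, with a cut-off that depends on neither $\varphi$ nor $Q$. The upper bound assumes no invariance of $f$, and the lower bound uses only $K$-invariant densities, so the theorem also holds for the $K$-invariant subclass.

The choice of perturbation is suggested by \eqref{eq:what}. On a sphere $|t|=R$, the exponential factor $\exp(-\pi\sum_j|t_j|/2)$ in $|\hat w(t)|$ attains its minimum in the direction $\one$. By \eqref{eq:power}, this is the direction of oscillation in $\log\det x$. A perturbation in this one variable should therefore be as hard to detect as any other.

\begin{remark}
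The condition on $N$ is printed in \cite{HKKR} as $N>(m-1)/2$. However, $(\det y)^{N/2}e^{-\tr y/2}$ is integrable only for $N>m-1$, so Theorem~\ref{thm:main} covers every $N$ for which the model \eqref{eq:model} is defined.

Nor can the theorem be extended to singular Wishart distributions. Let $N\le m-1$ be a positive integer, and let $Y=B'B$, where given $X$ the $N$ rows of $B$ are independent $\mathcal N(0,X)$. Take a nonzero $\chi\ge0$ in $C_c^\infty(\Pm)$, let $D=\det\bigl(\frac12(1+\delta_{ij})\partial/\partial\omega_{ij}\bigr)$, and define $\eta(\omega^{-1})=(\det\omega)^{(m+1-N)/2}D\chi(\omega)$. Integration by parts gives
\[
\int\eta(x)(\det x)^{-N/2}e^{-\tr(x^{-1}y)/2}\,\ds x=\det(y/2)\int\chi(\omega)e^{-\tr(\omega y)/2}\,\dd\omega.
\]
So $\eta\ne0$, while the left side vanishes at every $y=B'B$. Integrating over $B$ shows that $\int\eta\,\ds x=0$. Take $v_\nu\in\F$, as provided by Lemma~\ref{lem:base} below. For small $\varepsilon$, the densities $v_\nu\pm\varepsilon\eta$ lie in $\F$ and give the same law to $Y$. Hence no estimator is consistent.
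\end{remark}

\section{Proof of upper bound}\label{sec:upper}

Since $f_n-f=\He^*(F_n-\He f)$,
\[
\E\|f_n-f\|^2\le\int_{\R^m}\int_K\E|F_n-\He f|^2\,\dd k\,\dd\mu.
\]
Where $\lambda_t\ge T$, the integrand is $|\He f|^2\le T^{-\varphi}\lambda_t^\varphi|\He f|^2$. Where $\lambda_t<T$, \eqref{eq:conv} shows that $F_n$ is unbiased for $\He f$, so the integrand is at most $n^{-1}|\hat w(t)|^{-2}\E|p_t(k'Yk)|^2$. Integrating over $K$ by Lemma~\ref{lem:poisson}, we get, for every $f\in\F$,
\[
\E\|f_n-f\|^2\le QT^{-\varphi}+\frac1n\int_{\lambda_t<T}|\hat w(t)|^{-2}\,\dd\mu(t).
\]
By \eqref{eq:what} and \eqref{eq:stirling}, $|\hat w(t)|^{-2}\le C\prod_j(1+|t_j|)e^{\pi|t_j|}$. Also $\sum_j|t_j|\le\sqrt{mT}$ when $\lambda_t<T$. The last term is therefore at most
\[
Cn^{-1}T^Ce^{\pi\sqrt{mT}}\le CT^Ce^{-\sqrt{\log n}}=o(T^{-\varphi}).
\]
This proves \eqref{eq:upper}.\qed

\section{Proof of lower bound}\label{sec:lower}

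\subsection{Reduction to two densities}

\begin{proposition}\label{prop:pair}
Let $0<q<\sqrt Q$. There is a positive density $v$ and, for all large $n$, a pair of $K$-invariant densities $f^\pm\in\F$ such that
\[
\frac{\|f^+-f^-\|}{2}\sim q\Bigl(\frac{\pi\sqrt m}{\log n}\Bigr)^{\varphi}
\qquad\text{and}\qquad
\sup_{y\in\Pm}\Bigl|\frac{(f^\pm*w)(y)}{(v*w)(y)}-1\Bigr|=o(n^{-1/2}).
\]
\end{proposition}

To deduce \eqref{eq:lower}, let $\E_0$ denote expectation when the mixing density is $v$, and let $L^\pm$ be the likelihood ratio of the sample under $f^\pm$ relative to $v$. Under $\E_0$, $L^\pm$ is a product of $n$ independent factors with mean $1$ and variance $o(1/n)$. Hence $\E_0(L^\pm-1)^2\to0$, and so $\E_0\min(L^+,L^-)\to1$. Any estimator $g_n$ satisfies $\|g_n-f^+\|^2+\|g_n-f^-\|^2\ge\frac12\|f^+-f^-\|^2$, so that
\[
\sup_{f\in\F}\E\|g_n-f\|^2
\ge\frac12\sum_\pm\E_0\bigl[L^\pm\|g_n-f^\pm\|^2\bigr]
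\ge\frac{\|f^+-f^-\|^2}{4}\,\E_0\min(L^+,L^-).
\]
Letting $n\to\infty$ and then $q\uparrow\sqrt Q$ gives \eqref{eq:lower}. It remains to prove the proposition.

\subsection{The base density and its perturbation}

The first lemma places an inverse Wishart density in $\F$, however small $Q$ may be.

\begin{lemma}\label{lem:base}
We have $|\hat v_\nu(t)|\le Ce^{-|t|}$ uniformly for $m-1<\nu\le m$, and $\|v_\nu\|_\varphi\to0$ as $\nu\downarrow m-1$.
\end{lemma}

\begin{proof}
In \eqref{eq:what} the factors $1/\Gamma(\nu_j)$ are bounded. If $m\ge2$, then $a$ stays in a compact subset of $(0,\infty)$, and the bound follows from \eqref{eq:stirling}. If $m=1$, use \eqref{eq:stirling} for $|t|\ge1$ and $|\hat v_\nu|\le1$ otherwise. As $\nu\downarrow m-1$ we have $\Gamma(\nu_m)\to\infty$, so $\hat v_\nu(t)\to0$ whenever no $t_j$ is zero. Dominated convergence completes the proof.
\end{proof}

Fix $\nu\in(m-1,m]$ so that $v=v_\nu$ satisfies $\|v\|_\varphi<\sqrt Q-q$. For $\tau\ge1$ define
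\[
\psi(x)=v(x)\cos(\tau\log\det x+\theta),
\]
where the phase $\theta=\theta(\tau)$ is chosen to make $\int\psi\,\ds x=0$. Such a phase exists because the integral is continuous in $\theta$ and changes sign when $\pi$ is added to $\theta$.

\begin{lemma}\label{lem:norms}
As $\tau\to\infty$, $\|\psi\|^2\to\frac12\|v\|^2$ and $\|\psi\|_\varphi\sim(\sqrt m\,\tau)^\varphi\|\psi\|$.
\end{lemma}

\begin{proof}
The function $v^2/\|v\|^2$ is the density of the inverse of a $W_{2\nu}(I/2)$ matrix. The double-angle formula and \eqref{eq:beta} give $\bigl|2\|\psi\|^2/\|v\|^2-1\bigr|\le\beta_{2\nu}(2\tau)\to0$.

By \eqref{eq:power}, $\hat\psi(t)=\frac12\{e^{i\theta}\hat v(t-\tau\one)+e^{-i\theta}\hat v(t+\tau\one)\}$. The Plancherel formula, the triangle inequality and the invariance of $\mu$ under shifts along $\one$ yield
\[
\biggl|\frac{\|\psi\|_\varphi}{(\sqrt m\,\tau)^\varphi}-\|\psi\|\biggr|
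\le\frac12\sum_\pm\biggl(\int_{\R^m}\Bigl|\Bigl(\frac{\lambda_{t\pm\tau\one}}{m\tau^2}\Bigr)^{\varphi/2}-1\Bigr|^2|\hat v(t)|^2\,\dd\mu(t)\biggr)^{1/2}.
\]
The ratio $\lambda_{t\pm\tau\one}/(m\tau^2)$ tends to $1$ and is at most $C(1+|t|)^2$. By Lemma~\ref{lem:base} and dominated convergence, the right side tends to zero.
\end{proof}

\subsection{The likelihood ratio}

\begin{lemma}\label{lem:ratio}
For every $y\in\Pm$, $|(\psi*w)(y)|\le\beta_{N+\nu}(\tau)\,(v*w)(y)$.
\end{lemma}

\begin{proof}
Let $X$ have density $v$, and let $Y\mid X\sim W_N(X)$. As a function of $x$,
\[
v(x)\,w(x^{-1}y)\propto(\det x)^{-(N+\nu)/2}\exp\bigl\{-\tfrac12\tr\bigl(x^{-1}(I+y)\bigr)\bigr\}.
\]
So, given $Y=y$, the matrix $X^{-1}$ has the distribution $W_{N+\nu}((I+y)^{-1})$. By Bayes' formula,
\[
\frac{(\psi*w)(y)}{(v*w)(y)}=\operatorname{Re}\,e^{-i\theta}\,\E\bigl[(\det X^{-1})^{i\tau}\mid Y=y\bigr],
\]
and by \eqref{eq:beta} the expectation has modulus $\beta_{N+\nu}(\tau)$.
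\end{proof}

\subsection{Proof of Proposition~\ref{prop:pair}}

Set
\[
\tau=\frac{\log n+\sqrt{\log n}}{\pi m},\qquad
\varepsilon=\frac{q}{\|\psi\|_\varphi},\qquad
f^\pm=v\pm\varepsilon\psi.
\]
By Lemma~\ref{lem:norms}, $\varepsilon\to0$. Since $|\psi|\le v$ and $\int\psi\,\ds x=0$, the $f^\pm$ are smooth $K$-invariant densities for large $n$. They lie in $\F$ because $\|f^\pm\|_\varphi\le\|v\|_\varphi+q<\sqrt Q$. The same lemma gives
\[
\tfrac12\|f^+-f^-\|=\frac{q\|\psi\|}{\|\psi\|_\varphi}\sim q(\sqrt m\,\tau)^{-\varphi}\sim q\Bigl(\frac{\pi\sqrt m}{\log n}\Bigr)^\varphi.
\]
Finally, by Lemma~\ref{lem:ratio} and \eqref{eq:beta},
\[
\sup_y\Bigl|\frac{(f^\pm*w)(y)}{(v*w)(y)}-1\Bigr|\le\varepsilon\,\beta_{N+\nu}(\tau)\le C\tau^Cn^{-1/2}e^{-\sqrt{\log n}/2}=o(n^{-1/2}).
\]
This proves the proposition, and with it Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BS}
\textsc{Belomestny, D.} and \textsc{Schoenmakers, J.} (2014).
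Statistical Skorohod embedding problem and its generalizations. arXiv:1407.0873.

\bibitem{BT}
\textsc{Butucea, C.} and \textsc{Tsybakov, A. B.} (2008).
Sharp optimality in density deconvolution with dominating bias, I, II.
\textit{Theory Probab. Appl.} \textbf{52} 24--39, 237--249.

\bibitem{CH}
\textsc{Carroll, R. J.} and \textsc{Hall, P.} (1988).
Optimal rates of convergence for deconvolving a density.
\textit{J. Amer. Statist. Assoc.} \textbf{83} 1184--1186.

\bibitem{Efr}
\textsc{Efromovich, S.} (1997).
Density estimation for the case of supersmooth measurement error.
\textit{J. Amer. Statist. Assoc.} \textbf{92} 526--535.

\bibitem{Fan}
\textsc{Fan, J.} (1991).
On the optimal rates of convergence for nonparametric deconvolution problems.
\textit{Ann. Statist.} \textbf{19} 1257--1272.

\bibitem{HKKR}
\textsc{Haff, L. R.}, \textsc{Kim, P. T.}, \textsc{Koo, J.-Y.} and \textsc{Richards, D. St. P.} (2011).
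Minimax estimation for mixtures of Wishart distributions.
\textit{Ann. Statist.} \textbf{39} 3417--3440.

\bibitem{Helgason}
\textsc{Helgason, S.} (2008).
\textit{Geometric Analysis on Symmetric Spaces}, 2nd ed. Amer. Math. Soc., Providence, RI.

\bibitem{HKKM}
\textsc{Huckemann, S. F.}, \textsc{Kim, P. T.}, \textsc{Koo, J.-Y.} and \textsc{Munk, A.} (2010).
M\"obius deconvolution on the hyperbolic plane with application to impedance density estimation.
\textit{Ann. Statist.} \textbf{38} 2465--2498.

\bibitem{KR}
\textsc{Kim, P. T.} and \textsc{Richards, D. St. P.} (2010).
Deconvolution density estimation on spaces of positive definite symmetric matrices.
In \textit{Festschrift for T. P. Hettmansperger} 147--168. World Scientific, Singapore.

\bibitem{Meister}
\textsc{Meister, A.} (2009).
\textit{Deconvolution Problems in Nonparametric Statistics}. Springer, Berlin.

\bibitem{Muirhead}
\textsc{Muirhead, R. J.} (1982).
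\textit{Aspects of Multivariate Statistical Theory}. Wiley, New York.

\bibitem{PW}
\textsc{Polyanskiy, Y.} and \textsc{Wu, Y.} (2021).
Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943.

\bibitem{Terras}
\textsc{Terras, A.} (1988).
\textit{Harmonic Analysis on Symmetric Spaces and Applications II}. Springer, Berlin.

\bibitem{Zhang}
\textsc{Zhang, C.-H.} (1990).
Fourier methods for estimating mixing densities and distributions.
\textit{Ann. Statist.} \textbf{18} 806--831.

\end{thebibliography}
\end{document}
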